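\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Virasoro Conformal Blocks Satisfying Linear Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


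\begin{abstract}
We prove a converse to the constructions of
Belavin--Polyakov--Zamolodchikov and Dotsenko--Fateev. Suppose that the
central charge is not of the form $1-6(p-q)^2/pq$ with $p,q$ positive
integers. If a convergent four-point Virasoro block satisfies a linear
differential equation with rational coefficients, then either an
external weight is degenerate, or the external weights satisfy the
Coulomb gas neutrality condition. The vacuum block satisfies a Fuchsian
equation if and only if an external weight is degenerate. We deduce the
corresponding restrictions on finite solutions of the crossing
equation, without assuming unitarity. A twisted Heisenberg module shows
that the first statement fails at $c=1$.
\end{abstract}

\maketitle

\section{Introduction}

Four-point functions in two-dimensional conformal field theory are
assembled from the conformal blocks of the Virasoro algebra. A block is
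a series in the cross-ratio $x$, depending on the central charge $c$,
four external weights and one internal weight. Its coefficients are
determined by representation theory, but its global behaviour is hard
to extract from them. The classical exact solutions of the theory rely
on the fact that certain blocks satisfy linear ordinary differential
equations.

Two constructions of such blocks are available for all $c$. In
\cite{BPZ} the equation comes from a singular vector in one of the
external modules. In \cite{DF} the block is an integral of free fields,
which requires a neutrality condition on the external weights. This
leaves the question of whether there are any others. A special case is
the problem of finding all solutions of the crossing equation that
involve finitely many blocks. Esterlis, Fitzpatrick and Ramirez
\cite{EFR} searched numerically for such solutions and found only
degenerate and Coulomb gas ones. For solutions containing the vacuum
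they gave an argument based on the fusion kernel proposed by Ponsot and
Teschner \cite{PT} (see \cite{GKRV} for rigorous results on blocks in
the range of Liouville theory). We know of no earlier proof that the
two constructions account for all blocks satisfying a differential
equation.

In this paper we determine the possible external weights of such
blocks. Write
\begin{equation}\label{param}
c=13-6(\beta+\beta^{-1}), \qquad
\Delta(u)=\frac{u^2-(\beta-1)^2}{4\beta},
\end{equation}
and let $\Delta(u_1),\dots,\Delta(u_4)$ be the external weights. Assume
that $\beta$ is not a positive rational number. This allows every real
$c>1$ and every $c\notin\Q$. We show that if a convergent block, or a
non-zero finite linear combination of such blocks, satisfies a linear
differential equation with rational coefficients, then there are
integers $r,s\geq 1$ and a choice of signs for which
\[
\pm u_i=r\beta-s \ \text{ for some } i, \qquad\text{or}\qquad
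\pm u_1\pm u_2\pm u_3\pm u_4=2(r\beta-s)
\]
(Theorem \ref{external}). These are the conditions of \cite{BPZ} and
\cite{DF}, respectively. We also show that the internal weight obeys a
fusion rule, provided that the weight at infinity is non-degenerate
(Theorem \ref{internal}). It follows that the vacuum block satisfies a
Fuchsian equation if and only if an external weight is degenerate. All
that we use about the differential equation is that the branches of the
block around $x=1$ span a finite-dimensional space. So the results also
apply to finite solutions of the crossing equation.

The proof inserts an auxiliary degenerate field at a fifth point $y$
and studies the monodromy in $y$. This device goes back to Verlinde
\cite{V}, and was developed for Virasoro blocks in
\cite{AGGTV,DGOT,ILT}. We observe that the resulting partial
differential equation can be solved along any path in $y$ without
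shrinking the domain in $x$. The monodromy is therefore defined for an
arbitrary holomorphic germ in $x$, and no fusion kernel is needed. It
gives a representation of the rank one double affine Hecke algebra of
\cite{O}. A differential equation in $x$ forces the subrepresentation
generated by the block to be finite-dimensional. Finite-dimensional
representations of this algebra are studied in \cite{OS}; we need only
a form of the rigidity inequality of \cite{K,CBS}. Together with the
Fuchs relation for a Wronskian, it yields the two conditions above,
including the positivity of $r$ and $s$.

We do not treat positive rational $\beta$. At $c=1$ the conclusion is
false, as we show in Section \ref{twisted}. Nor do we consider
divergent formal solutions, which can occur only if the equation has an
irregular singularity at $x=0$.

\section{Conformal blocks}\label{blocks}

We refer to \cite{BPZ,FF,IK} for the representation theory used in this
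section.

\subsection{Primary fields}

Fix $\beta\in\C^\times$ and define $c$ and $\Delta(u)$ by
\eqref{param}. We call $c$ \emph{exceptional} if $\beta\in\Q_{>0}$,
that is, if $c=1-6(p-q)^2/pq$ for some integers $p,q\geq 1$. Except in
Section \ref{twisted}, we assume that $c$ is not exceptional.

Let $M(\Delta)$ be the Verma module with lowest weight $\Delta$, let
$M(\Delta)^\vee$ be its contragredient, and let $L(\Delta)$ be the
simple module. The latter is a quotient of $M(\Delta)$ and a submodule
of $M(\Delta)^\vee$. The weight $\Delta(u)$ is called
\emph{degenerate} if $\pm u=r\beta-s$ for some integers $r,s\geq 1$. By
the Kac determinant formula, $M(\Delta)$ is simple if and only if
$\Delta$ is non-degenerate.

Let $W,W'$ be modules of any of these three types, with lowest weights
$\Delta,\Delta'$. A \emph{primary field} of weight $h$ from $W$ to $W'$
is a series $V(z)=\sum_{n\in\Z}V_{[n]}z^{\Delta'-\Delta-h+n}$, where
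$V_{[n]}:W\to W'$ raises the level by $n$, such that
\begin{equation}\label{primary}
[L_m,V(z)]=\bigl(z^{m+1}\pa_z+(m+1)hz^m\bigr)V(z), \qquad m\in\Z.
\end{equation}
A primary field from $M(\Delta)$ to $M(\Delta')^\vee$ is determined by
its matrix element between the lowest weight vectors, and this matrix
element can be arbitrary. We normalize it to be $z^{\Delta'-\Delta-h}$.

\subsection{Four-point blocks}

Fix external weights $\Delta_i=\Delta(u_i)$, $i=1,\dots,4$. Suppose
that there exist normalized primary fields $V_2$ of weight $\Delta_2$
from $M(\Delta_1)$ to $L(\Delta)$, and $V_3$ of weight $\Delta_3$ from
$L(\Delta)$ to $M(\Delta_4)^\vee$. The \emph{block} with internal
weight $\Delta$ is then
\[
F_\Delta(x)=\langle\Delta_4|V_3(1)V_2(x)|\Delta_1\rangle
\in x^{\Delta-\Delta_1-\Delta_2}\bigl(1+x\C[[x]]\bigr).
\]
It is defined for every non-degenerate $\Delta$. It is also defined for
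$\Delta=0$ when $\Delta_1=\Delta_2$ and $\Delta_3=\Delta_4$, and is
then called the \emph{vacuum block}.

By a \emph{block sum} we mean a non-zero finite linear combination $G$
of blocks with the given external weights, each having a positive
radius of convergence. Fix $\ep<1/4$ smaller than these radii, and a
point $x_0\in(0,\ep)$ with $G(x_0)\neq 0$. The \emph{standard loop}
runs from $x_0$ along the real axis towards $1$, circles $1$ once, and
returns.

\begin{definition}\label{findet}
A block sum $G$ has \emph{finite determination} if there is a loop,
homotopic in $\C\setminus\{0,1\}$ to the standard one, along which $G$
can be continued any number of times, and if the resulting germs span a
finite-dimensional space.
\end{definition}

Continuation is an automorphism of this space, so the orientation of
the loop does not matter. A block sum has finite determination in each
of the following cases:
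\begin{itemize}
\item it satisfies a non-zero linear differential equation with
coefficients in $\C(x)$ (choose the loop to avoid the singular points);
in particular, if it is an algebraic function;
\item it continues along $(0,1)$, and near $1$ it is a finite sum of
terms $(1-x)^\alpha f(x)$ with $f$ holomorphic at $1$.
\end{itemize}

\section{The auxiliary field}\label{aux}

\subsection{The equation}

Set
\[
\delta=\Delta(2\beta-1)=\frac{3\beta-2}{4},\qquad
\wt u_i=u_i\ \ (i\leq 3),\qquad \wt u_4=u_4+\beta,
\]
and put $\wt\Delta_4=\Delta(\wt u_4)$ and
$\kappa=\wt\Delta_4-\Delta_1-\Delta_2-\Delta_3-\delta$. The module
$M(\delta)$ has the singular vector
$(L_{-1}^2-\beta L_{-2})|\delta\rangle$. Place a field of weight
$\delta$ at $y$, and fields of weights
$\Delta_1,\Delta_2,\Delta_3,\wt\Delta_4$ at
$(z_1,z_2,z_3,z_4)=(0,x,1,\infty)$. The corresponding equation of
\cite{BPZ} is
\begin{multline}\label{BPZ}
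\frac1\beta\,\pa_y^2\Psi+\Bigl(\frac1y+\frac1{y-1}\Bigr)\pa_y\Psi
=\frac{x(x-1)}{y(y-1)(y-x)}\,\pa_x\Psi\\
+\Bigl(\frac{\Delta_1}{y^2}+\frac{\Delta_2}{(y-x)^2}
+\frac{\Delta_3}{(y-1)^2}+\frac{\kappa}{y(y-1)}\Bigr)\Psi .
\end{multline}
Near $z_i$ we use the coordinates $(t,x)$, where $t=y-z_i$ for
$i\leq3$ and $t=1/y$ for $i=4$. With $\vartheta=t\pa_t$, the equation
becomes
\begin{equation}\label{local}
(\vartheta-\rho_i^+)(\vartheta-\rho_i^-)\Psi
=t\,(a\,\vartheta+b+g\,\pa_x)\Psi ,
\end{equation}
where $a,b,g$ are holomorphic at $t=0$. The exponents do not depend on
$x$:
\begin{equation}\label{exponents}
\rho_i^\pm=e_i\pm\frac{\wt u_i}{2},\qquad
e_1=e_2=e_3=\frac{1-\beta}{2},\quad e_4=\beta-\frac12 .
\end{equation}

\subsection{Continuation in $y$}\label{continuation}

The following estimate is of Cauchy--Kovalevskaya type (compare
\cite{BG}). It will be proved in Section \ref{proofest}.

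\begin{lemma}\label{estimate}
Let $J\subset[0,\infty)$ be an interval and $D\subset\C$ a disc. Let
$a,b,g$ be bounded continuous matrix functions on $J\times D$,
holomorphic in $x$, with $|g(\tau,x)|\leq Ce^{-\tau}$. Consider the
equation
\[
\pa_\tau^2\Psi=a\,\pa_\tau\Psi+b\,\Psi+g\,\pa_x\Psi
\]
and write $Z=(\Psi,\pa_\tau\Psi)$. For any $\sigma\in J$ and any
$Z(\sigma)$ holomorphic on $D$, there is a unique solution on
$J\times D$ holomorphic in $x$. For each relatively compact disc
$D'\subset D$ there are constants $C',K$ such that
\begin{equation}\label{bound}
\sup_{D'}|Z(\tau)|\leq C'e^{K|\tau-\sigma|}\sup_{D}|Z(\sigma)|,
\qquad \tau,\sigma\in J.
\end{equation}
Likewise, suppose that $\tau$ ranges over a simply connected domain
$\Omega\subset\C$ and that $a,b,g$ are holomorphic on $\Omega\times D$.
Then holomorphic Cauchy data on $D$ determine a holomorphic solution on
all of $\Omega\times D$.
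\end{lemma}

Choose a base point $y_0$ far up in the upper half-plane. Let $\cS$ be
the space of germs of solutions of \eqref{BPZ} at $(x_0,y_0)$. By Lemma
\ref{estimate}, these germs can be continued along every path in $y$
avoiding $0,x_0,1$. So the fundamental group $\pi$ of
$\C\setminus\{0,x_0,1\}$ acts on $\cS$. Denote by $M_1,\dots,M_4$ the
standard generators, where $M_i$ circles $z_i$ and $M_1M_2M_3M_4=1$.
Put
\[
Y=M_1M_2,\qquad X=M_2M_3.
\]

Suppose that a germ $\Psi\in\cS$ can be continued along a path in $x$,
with $y=y_0$ fixed. Applying the lemma at each point of the path, we
see that all $\gamma\Psi$, $\gamma\in\pi$, can be continued along it
too, the loop $\gamma$ being deformed as $x$ moves. In particular, let
$T$ denote continuation along a loop homotopic to the standard one.
This loop is a full twist of the points $z_2,z_3$. For one of its two
orientations we therefore have
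\begin{equation}\label{braid}
TM_i\Psi=M_iT\Psi\quad(i=1,4),\qquad
TM_i\Psi=XM_iX^{-1}T\Psi\quad(i=2,3).
\end{equation}

\subsection{The singular points}

\begin{lemma}\label{frobenius}
Label the exponents at $z_i$ as $\rho,\rho'$ in such a way that
$\rho'-\rho\notin\Z_{>0}$. Let $x$ range over a disc $D$ such that the
coefficients of \eqref{local} are holomorphic near
$\{0\}\times\overline D$.
\begin{enumerate}
\item Every solution has the form
$t^\rho f_1+t^{\rho'}f_2+t^\rho f_3\log t$, where the $f_j$ are
holomorphic at $t=0$, and $f_3=0$ unless $\rho-\rho'\in\Z$.
\item For every holomorphic function $G$ on $D$ there is a unique
solution $t^\rho f(t,x)$ with $f$ holomorphic and $f(0,x)=G(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a ray $t=t_0e^{-\tau}$, equation \eqref{local} satisfies the
assumptions of Lemma \ref{estimate}. So in any sector, a solution
$\Psi$ and its derivative $\vartheta\Psi$ grow at most like a power of
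$|t|^{-1}$, locally uniformly in $x$. By Cauchy's inequality the same
holds for $\pa_x\Psi$.

We now solve the Euler equation on the left of \eqref{local}
repeatedly, gaining a power of $t$ each time. This shows that $\Psi$
has an asymptotic expansion in the functions $t^{\rho+k}(\log t)^j$ and
$t^{\rho'+k}(\log t)^j$, $k\geq0$, with coefficients holomorphic in
$x$. The expansion is a formal solution. By the Frobenius recursion it
has the shape given in (1), with formal power series $f_j$, and it is
determined by finitely many of its initial terms.

If the expansion vanishes, then letting $\sigma\to\infty$ in
\eqref{bound} gives $\Psi=0$. Conversely, truncate a formal solution at
a high order, so that it satisfies the equation up to $O(|t|^N)$ with
$N>K$. By \eqref{bound}, the Duhamel integral of this error, taken from
$\tau=\infty$, converges and is $O(|t|^N)$. It corrects the truncation
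to a true solution. Thus expansion is a bijection between solutions and
formal solutions, and it commutes with monodromy.

In particular, a solution with expansion $t^\rho f$ is $t^\rho$ times a
bounded single-valued function, so $f$ converges. The same holds with
$\rho'$ in place of $\rho$. When $\rho-\rho'\in\Z$, the series
$t^\rho f_3$ is itself a formal solution and hence converges, and we
apply the same argument to $\Psi-t^\rho f_3\log t$. This proves (1).
The recursion has a unique formal solution as in (2), because
$\rho'-\rho\notin\Z_{>0}$.
\end{proof}

Hence the following relations hold on $\cS$:
\begin{equation}\label{hecke}
\bigl(M_i-e^{2\pi\sqrt{-1}\rho_i^+}\bigr)
\bigl(M_i-e^{2\pi\sqrt{-1}\rho_i^-}\bigr)=0,\qquad i=1,\dots,4.
\end{equation}

\subsection{The solution attached to a block sum}

For the rest of this section and in Section \ref{monodromy} we assume
that $\Delta_4$ is non-degenerate. Then $\wt u_4\notin\Z_{>0}$. So
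Lemma \ref{frobenius} attaches to every germ $G$ at $x_0$ a solution
\[
\Psi_G=y^{-\rho_4^-}\bigl(G(x)+O(y^{-1})\bigr)\in\cS .
\]
The map $G\mapsto\Psi_G$ is linear and commutes with continuation in
$x$.

For $\gamma\in\pi$, we call a vector of $\cS$ \emph{$\gamma$--finite}
if it is annihilated by a non-zero polynomial in $\gamma$.

\begin{proposition}\label{floquet}
If $G$ is a block sum, then $\Psi_G$ is $Y$--finite.
\end{proposition}

\begin{proof}
We may take $G=F_\Delta$. Put $\alpha=\Delta-\Delta_1-\Delta_2$. The
derivative $\pa_x$ enters \eqref{BPZ} only through $x\pa_x$. So the
equation for $x^{-\alpha}\Psi$ has coefficients holomorphic at $x=0$,
as long as $y\neq0,1$, and has the same exponents at $y=\infty$. Apply
Lemmas \ref{estimate} and \ref{frobenius} to this equation on the disc
$|x|<\ep$. We obtain a convergent expansion
\begin{equation}\label{xexp}
\Psi_G=x^\alpha\sum_{k\geq0}x^k\psi_k(y),
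\end{equation}
valid along every path in the region $|y|>\ep$, $y\neq1$. The function
$\psi_0$ satisfies a second order equation with rational coefficients.

Let $\phi(y)$ be the normalized primary field of weight $\delta$ from
$M(\Delta_4)\cong M(\Delta_4)^\vee$ to $M(\wt\Delta_4)^\vee$. Write
$L(y)=\sum L_ny^{-n-2}$. Then
$\pa_y^2\phi-\beta\,{:}L(y)\phi(y){:}$ is a primary field of weight
$\delta+2$. Its lowest matrix element vanishes because
$\wt u_4=u_4+\beta$, so the field is zero. It follows from
\eqref{primary} that the formal series
\[
\langle\wt\Delta_4|\phi(y)V_3(1)V_2(x)|\Delta_1\rangle
\]
satisfies \eqref{BPZ}. Its leading term at $y=\infty$ is
$y^{-\rho_4^-}F_\Delta(x)$. By uniqueness in the Frobenius recursion,
it is the expansion of $\Psi_G$.

Thus $\psi_k(y)=\langle\wt\Delta_4|\phi(y)V_3(1)|v_k\rangle$ for some
vector $v_k\in L(\Delta)$ of level $k$. Write $v_k$ in terms of the
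operators $L_{-n}$, $n>0$, and move these to the left using
\eqref{primary}. Derivatives with respect to the position of $V_3$ are
eliminated by homogeneity. We obtain $\psi_k=D_k\psi_0$, where
$D_k\in\C[y^{\pm1}][\pa_y]$. Let $f$ be the characteristic polynomial
of the monodromy around $y=0$ of the equation for $\psi_0$. Then $f(Y)$
annihilates every $\psi_k$, and so it annihilates $\Psi_G$.
\end{proof}

\subsection{Proof of Lemma \ref{estimate}}\label{proofest}

Let $U(\tau,\sigma)$ be the propagator of the first order system for
$Z$ with $g=0$. It is a matrix function holomorphic in $x$. For a
suitable $K$ it is bounded by $e^{K|\tau-\sigma|}$, and its block
mapping the second component of $Z$ to the first is bounded by
$K|\tau-\sigma|e^{K|\tau-\sigma|}$. Let $R(\tau)$ send $(Z_1,Z_2)$ to
$(0,g\,\pa_xZ_1)$. Iteration gives the series
\[
Z(\tau)=\sum_{n\geq0}\int U(\tau,\tau_n)R(\tau_n)U(\tau_n,\tau_{n-1})
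\cdots R(\tau_1)U(\tau_1,\sigma)Z(\sigma)\,d\tau_1\cdots d\tau_n ,
\]
where the $\tau_j$ are ordered from $\sigma$ to $\tau$.

Between two consecutive operators $R$, only the block of $U$ just
mentioned contributes. Let $\eta$ be the distance from $D'$ to the
boundary of $D$. If we shrink the disc by $\eta/n$ at each
differentiation, then each $\pa_x$ costs a factor $n/\eta$. Moreover,
for $n\geq 1$,
\[
\int_{0\leq s_1\leq\dots\leq s_n}e^{-s_1-\dots-s_n}
\prod_{j=1}^{n-1}(s_{j+1}-s_j)\,ds=\frac{1}{n\,(n-1)!^2}.
\]
So on $D'$ the $n$th term is bounded by
\[
e^{K|\tau-\sigma|}\,\frac{(C_1n/\eta)^n}{(n-1)!^2}\,\sup_D|Z(\sigma)| .
\]
The sum converges for every $\eta>0$. This proves existence and
\eqref{bound}; for unbounded data we exhaust $D$ by smaller discs. The
same estimate for the remainder of the iteration gives uniqueness. In
the holomorphic case the terms of the series are holomorphic on
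$\Omega\times D$, and the estimate along paths of bounded length gives
locally uniform convergence. \qed

\section{Monodromy}\label{monodromy}

In this section we show that finite determination in $x$ implies finite
determination in $y$.

\subsection{A filtration}

Put $A=M_2$ and $B=M_3$, so that $\pi$ is generated by $Y,A,B$. By
\eqref{hecke}, each $M_i^{-1}$ acts on $\cS$ as a non-zero multiple of
$M_i$ plus a scalar. Apply this to $A$, $B$, $M_1=YA^{-1}$ and
$M_4=B^{-1}Y^{-1}$. We find that
\begin{equation}\label{cross}
YA\in\C^\times AY^{-1}+\C[Y^{\pm1}],\qquad
YB\in\C^\times BY^{-1}+\C[Y^{\pm1}].
\end{equation}
For $j\geq0$, set
\begin{equation}\label{Yj}
Y_j=M_1X^jM_2X^{-j}=Y(BA)^j(B^{-1}A^{-1})^j .
\end{equation}

\begin{lemma}\label{submodule}
For each $j$, the $Y_j$--finite vectors form a $\pi$--stable subspace
of $\cS$.
\end{lemma}

\begin{proof}
If $F$ is finite-dimensional and $Y$--stable, then so is $F+AF+BF$, by
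\eqref{cross}. This proves the case $j=0$. For general $j$, apply the
same argument to the generators $M_1$, $X^jM_2X^{-j}$, $X^jM_3X^{-j}$,
$M_4$. They have product $1$ and satisfy \eqref{hecke}.
\end{proof}

\begin{lemma}\label{finite}
Let $\Psi\in\cS$ be $Y$--finite. Suppose that
$\Psi=\Psi_1+\dots+\Psi_n$, where $\Psi_j$ is $Y_j$--finite. Then
$\cM=\C[\pi]\Psi$ is finite-dimensional.
\end{lemma}

\begin{proof}
Set $F_{-1}=0$, $F_0=\C[Y]\Psi$ and $F_{k+1}=F_k+AF_k+BF_k$ for
$k\geq 0$. These subspaces are finite-dimensional and $Y$--stable, and
their union is $\cM$. On $\gr\cM=\bigoplus F_k/F_{k-1}$, the elements
$A,B$ induce operators $\bar A,\bar B$ of degree $1$, and $Y$ induces
an invertible operator $\bar Y$ of degree $0$.

By \eqref{hecke}, $\bar A^2=\bar B^2=0$, and $A^{-1},B^{-1}$ induce
non-zero multiples of $\bar A,\bar B$. By \eqref{cross}, $\bar Y$
commutes with $\bar B\bar A$ up to a non-zero scalar. Formula
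\eqref{Yj} shows that $Y_j$ raises the filtration by at most $4j$, and
induces in this degree a non-zero multiple of
$\bar Y(\bar B\bar A)^{2j}$.

Let $v\in F_k$. By Lemma \ref{submodule}, $v$ is again a sum of
$Y_j$--finite vectors, $1\leq j\leq n$. Annihilating the summands one
at a time, and using that lemma at each step, we find non-zero
polynomials $f_j$ such that
\[
f_n(Y_n)\cdots f_1(Y_1)\,v=0 .
\]
The top degree part of this relation says that the class of $v$ in
$F_k/F_{k-1}$ is annihilated by a power of $\bar B\bar A$.

So $\bar B\bar A$ is locally nilpotent on $\gr\cM$. Applying this to
$F_0$ and $\bar BF_0$, we see that all sufficiently long alternating
words in $\bar A,\bar B$ annihilate $F_0$. But $\gr\cM$ is spanned by
the images of $F_0$ under alternating words. Hence it is
finite-dimensional.
\end{proof}

\subsection{Block sums of finite determination}

\begin{proposition}\label{findim}
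Let $G$ be a block sum of finite determination, with $\Delta_4$
non-degenerate. Then $\C[\pi]\Psi_G$ is finite-dimensional.
\end{proposition}

\begin{proof}
Let $T$ be continuation along the loop of Definition \ref{findet},
oriented as in \eqref{braid}. It is an automorphism of a
finite-dimensional space containing $G$. So
$G=\sum_{j=1}^nc_jT^jG$ for some constants $c_j$, and therefore
$\Psi_G=\sum_{j=1}^nc_jT^j\Psi_G$. By Proposition \ref{floquet} and
\eqref{braid}, $\Psi_G$ is $Y$--finite and $T^j\Psi_G$ is
$Y_j$--finite. Now apply Lemma \ref{finite}.
\end{proof}

\section{The external weights}

\begin{theorem}\label{external}
Suppose that $c$ is not exceptional, and that there is a block sum of
finite determination with external weights
$\Delta(u_1),\dots,\Delta(u_4)$. Then either one of these weights is
degenerate, or
\begin{equation}\label{neutral}
\pm u_1\pm u_2\pm u_3\pm u_4=2(r\beta-s)
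\end{equation}
for some choice of signs and some integers $r,s\geq1$.
\end{theorem}

The proof occupies the rest of this section. We may assume that
$\Delta_4$ is non-degenerate.

\subsection{A minimal space of functions}

Let $G$ be the given block sum. Restrict the elements of
$\C[\pi]\Psi_G$ to $x=x_0$. By Proposition \ref{findim}, we obtain a
finite-dimensional $\pi$--stable space of multivalued holomorphic
functions of $y$.

Label the exponents at $z_i$ as $\rho_i,\rho_i'$, with
$\rho_i'-\rho_i\notin\Z_{>0}$. For $i=4$ we take $\rho_4=\rho_4^-$. Let
$\lambda_i,\lambda_i'$ be the corresponding roots in \eqref{hecke}. For
a $\pi$--stable subspace $E$ of our space, let $E_i\subset E$ consist
of the functions of the form $t^{\rho_i}f(t)$ near $z_i$, with $f$
holomorphic. By Lemma \ref{frobenius},
\begin{equation}\label{flag}
(M_i-\lambda_i')E\subset E_i,\qquad (M_i-\lambda_i)E_i=0 .
\end{equation}
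Since $G(x_0)\neq0$, there are subspaces with $E_4\neq0$. From now on,
$E$ is a minimal one. Put
\[
d=\dim E,\qquad d_i=\dim E_i,\qquad d_i'=d-d_i .
\]

\begin{lemma}\label{rigid}
We have $\sum_{i=1}^4(d_i-d_i')^2\leq4$.
\end{lemma}

This is the rigidity inequality of \cite{K}, in the form with flags
used in \cite{CBS}. We include the proof.

\begin{proof}
Let $\xi\in\End E$ commute with all $M_i$ and preserve all $E_i$. Let
$\mu$ be an eigenvalue of $\xi$ on $E_4$. The kernel of $\xi-\mu$ is
$\pi$--stable and meets $E_4$ non-trivially, so it is $E$ by
minimality. Thus $\xi$ is a scalar.

Let $O_i$ be the variety of all pairs $(E_i,M_i)$ satisfying
\eqref{flag}, with $\dim E_i=d_i$. It is an affine bundle over a
Grassmannian, with fiber $\Hom(E/E_i,E_i)$. So it is smooth of
dimension $2d_id_i'$, and $\det M_i$ is constant on it. The product
$M_1M_2M_3M_4$ defines a map $\prod O_i\to SL(E)$. We claim that this
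map is a submersion at the given point.

Let $\xi$ be orthogonal to the image of the differential under the
trace form. Varying the pairs by conjugation, for $i=1,\dots,4$ in
turn, shows that $\xi$ commutes with each $M_i$. Varying $M_i$ with
$E_i$ fixed then shows that $\xi$ is orthogonal to $\Hom(E/E_i,E_i)$,
so that it preserves $E_i$. Hence $\xi$ is a scalar, which proves the
claim.

The fiber over $1$ therefore has dimension $\sum2d_id_i'-(d^2-1)$ at
our point. It contains the conjugacy orbit of this point, which has
dimension $d^2-1$. Since $4d_id_i'=d^2-(d_i-d_i')^2$, the lemma
follows.
\end{proof}

\subsection{The Wronskian}

Set
\[
S_i=d_i\rho_i+d_i'\rho_i'+\binom{d_i}{2}+\binom{d_i'}{2}.
\]

\begin{lemma}\label{wronskian}
Near $z_i$, the Wronskian of a basis of $E$ with respect to $t$ is
$t^{S_i-\binom d2}$ times a holomorphic function.
\end{lemma}

\begin{proof}
Choose a basis of generalized eigenvectors of $M_i$ which contains a
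basis of $E_i$, and whose members have distinct leading monomials
$t^\nu$ or $t^\nu\log t$. We claim that the $d$ exponents $\nu$ can be
divided into $d_i$ distinct elements of $\rho_i+\Z_{\geq0}$ and $d_i'$
distinct elements of $\rho_i'+\Z_{\geq0}$.

This is clear if $\rho_i-\rho_i'\notin\Z$. Otherwise all the exponents
lie in $\rho_i'+\Z_{\geq0}$. Each occurs at most twice, and those
occurring twice lie in $\rho_i+\Z_{\geq0}$. The number of repeated
exponents is at most the number of logarithmic leading monomials. This
is at most $d_i$, because $M_i-\lambda_i$ maps the span of the
corresponding basis vectors injectively into $E_i$. On the other hand,
$E_i$ supplies $d_i$ distinct exponents in $\rho_i+\Z_{\geq0}$. So we
can select $d_i$ distinct exponents in $\rho_i+\Z_{\geq0}$ which
include all the repeated ones. The remaining exponents are distinct,
and the claim follows.

Thus $\sum\nu\in S_i+\Z_{\geq0}$. Divide the Wronskian by
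$t^{S_i-\binom d2}$. The quotient is single-valued and grows at most
like a power of $\log t$, so it is holomorphic.
\end{proof}

\subsection{Proof of Theorem \ref{external}}

The Wronskian with respect to $y$ is non-zero, and is holomorphic away
from the points $z_i$. By Lemma \ref{wronskian}, it is a polynomial
times $\prod_{i\leq3}(y-z_i)^{S_i-\binom d2}$. At infinity it differs
from the Wronskian with respect to $t$ by the factor
$(-t^2)^{\binom d2}$. Comparing degrees, we obtain the Fuchs relation
\begin{equation}\label{fuchs}
S_1+S_2+S_3+S_4+n=d(d-1),\qquad n\in\Z_{\geq0}.
\end{equation}

Put $m_i=d_i-d_i'$ if we took $\rho_i=\rho_i^+$, and $m_i=d_i'-d_i$ if
we took $\rho_i=\rho_i^-$. In particular, $m_4=d-2d_4$. By
\eqref{exponents},
\[
S_i=de_i+\frac{m_i\wt u_i}{2}+\frac{d^2+m_i^2-2d}{4},
\qquad \sum_i e_i=1-\frac\beta2 .
\]
Substituting this and $\wt u_4=u_4+\beta$ into \eqref{fuchs}, we find
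that
\begin{equation}\label{sumrule}
\sum_{i=1}^4m_iu_i=2(r\beta-s),\qquad
r=d_4\geq1,\quad s=n+\frac14\sum_{i=1}^4m_i^2 .
\end{equation}

All the $m_i$ have the parity of $d$, and $\sum m_i^2\leq4$ by Lemma
\ref{rigid}. This leaves three cases.
\begin{itemize}
\item All $m_i$ vanish. Then $r\beta=n$, so $c$ is exceptional,
contrary to our assumption.
\item One $m_i$ is $\pm2$ and the others vanish. Then $s=n+1$, and
\eqref{sumrule} says that $\Delta(u_i)$ is degenerate.
\item All $m_i$ are $\pm1$. Then $s=n+1$, and \eqref{sumrule} is
\eqref{neutral}.
\end{itemize}
This completes the proof. \qed

\begin{remark}
Both alternatives occur for all $r,s\geq 1$, when the remaining
parameters are generic. The first gives the equation of order $rs$ of
\cite{BPZ}. The second is the neutrality condition for the integrals of
\cite{DF}, with $r-1$ and $s-1$ screening operators of the two kinds.
\end{remark}

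\section{The internal weight}

Call $u\in\C$ \emph{admissible} if it is not of the form $m-\nu\beta$
with $m\in\Z_{>0}$ and $\nu\in\Q_{\geq0}$. If $u$ is admissible, so is
$u+\beta$. Since $\beta\notin\Q_{>0}$, at least one of $u,-u$ is
admissible. Hence every weight can be written as $\Delta(u)$ with $u$
admissible.

\begin{theorem}\label{internal}
Suppose that $c$ is not exceptional and that $\Delta_4$ is
non-degenerate. Let $G$ be a block sum of finite determination. Let
$\Delta(u)$, with $u$ admissible, be an internal weight occurring in
$G$, and suppose that no weight in $\Delta(u)-\Z_{>0}$ occurs. Then for
$(i,j)=(1,2)$ or $(i,j)=(3,4)$ we have
\begin{equation}\label{fusion}
\pm u_i\pm u_j-u=(2r-1)\beta-(2s-1)
\end{equation}
for some choice of signs and some integers $r,s\geq1$.
\end{theorem}

\subsection{The region $|x|<|y|<1$}

Put $w=x/y$ and $\Phi=x^{\Delta_1+\Delta_2}y^\delta\Psi$. We use
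$(w,y)$ as coordinates, with Euler operators
$\vartheta_w,\vartheta_y$, and set $p=y/(1-y)$ and $q=w/(1-w)$.
Equation \eqref{BPZ} becomes
\begin{multline}\label{symmetric}
Q(\vartheta_w,\vartheta_y)\Phi
=\bigl(p\,(\vartheta_y+\Delta_3-\wt\Delta_4)+\Delta_3p^2\bigr)\Phi\\
+\bigl(q\,(\vartheta_w+\Delta_2-\Delta_1)+\Delta_2q^2\bigr)\Phi ,
\end{multline}
where
\[
Q(a,b)=\frac{(b-a)^2}{\beta}-\frac{a+b}{2}
+\frac{(3\beta-2)(2-\beta)}{16\beta}.
\]
The zeros of $Q$ are the points $(\Delta(v),\Delta(v+\beta))$,
$v\in\C$. The equation is invariant under exchanging $w$ with $y$ and
$(\Delta_1,\Delta_2)$ with $(\wt\Delta_4,\Delta_3)$.

Consider a multivalued solution defined for small $x\neq0$. We say that
it has \emph{outer exponent} $a$ if, locally in $y$, the chosen branch
satisfies
\begin{equation}\label{outer}
\Phi=x^a\sum_{j=0}^N(\log x)^jf_j(x,y),
\end{equation}
where the $f_j$ are holomorphic at $x=0$ and do not all vanish
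identically there. We say that it has \emph{inner exponent} $a$ if the
same holds in the coordinates $(x,w)$.

The vector $(f_j)$ satisfies a system of the type considered in Lemma
\ref{estimate}, with coefficients holomorphic at $x=0$. So the form
\eqref{outer} is preserved by continuation along any fixed path in
$\C\setminus\{0,1\}$, for $x$ small enough. We refer to the resulting
monodromy operators as \emph{outer}.

\begin{lemma}\label{step}
Let $\cM$ be a finite-dimensional space of solutions, defined for small
$x\neq0$ and stable under monodromy in $y$. Suppose that it contains an
element with outer exponent $\Delta(v)$, where $v$ is admissible. Then
either it contains an element with inner exponent $\Delta(v+\beta)$, or
\begin{equation}\label{stop}
v=\ep_3u_3+\ep_4\wt u_4+2n+1
\end{equation}
for some $\ep_3,\ep_4\in\{\pm1\}$ and $n\in\Z_{\geq0}$. The same holds
with ``inner'' and ``outer'' exchanged, and with $(u_2,u_1)$ in place
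of $(u_3,\wt u_4)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. Put
$a=\Delta(v)$ and $b=\Delta(v+\beta)$. In \eqref{outer}, take the
largest $j$ with $f_j(0,y)\not\equiv0$, and set
$\psi=y^{-\delta}f_j(0,y)$. By \eqref{BPZ}, $\psi$ satisfies a second
order Fuchsian equation with singular points $0,1,\infty$. Its
exponents are $(1-\beta\pm v)/2$ at $0$, $\rho_3^\pm$ at $1$, and
$\rho_4^\pm$ at $\infty$. Let $H$ be the span of the branches of
$\psi$.

Suppose first that $\dim H=1$ and that $\psi$ has exponent
$(1-\beta-v)/2$ at $0$. Then $\psi$ is a product of powers of $y$ and
$y-1$ and of a polynomial not vanishing at $0$ or $1$. Let $n$ be the
degree of this polynomial. The three exponents of $\psi$ add up to
$-n$. This is \eqref{stop}, with $\ep_3,\ep_4$ recording the exponents
of $\psi$ at $1$ and $\infty$.

In all other cases, $H$ contains a generalized eigenvector $\varphi$ of
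the monodromy around $0$ whose leading exponent is
$(1-\beta+v)/2=b-a-\delta$. Apply to $\Phi$ a linear combination of
outer monodromy operators sending $\psi$ to $\varphi$. Then apply the
polynomial in $Y$ which projects $\cM$ onto the corresponding
generalized eigenspace. The result $\Phi'$ still has outer exponent
$a$. It is $w^ay^b$ times a polynomial in $\log w$ and $\log y$, whose
coefficients are single-valued on the Reinhardt domain where
$0<|x|<|y|<1$ and $x$ is small. So on this domain it has a convergent
Laurent expansion
\[
\Phi'=\sum_{k\geq0,\ l\in\Z}c_{kl}(\log w,\log y)\,w^{a+k}y^{b+l},
\qquad c_{00}\neq0 ,
\]
where the $c_{kl}$ are polynomials of bounded degree.

We claim that $c_{kl}=0$ for $l<0$. Otherwise, take the least $k$ for
which this fails. The coefficients of $w^{a+k}(\log w)^j$ satisfy a
triangular system of ordinary differential equations, regular singular
at $y=0$. Its inhomogeneous terms come from smaller $k$, and so have
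moderate growth. Hence there is a least $l<0$ with $c_{kl}\neq0$. The
right-hand side of \eqref{symmetric} does not contribute to this
monomial, so $Q(a+k,b+l)=0$.

Thus $(a+k,b+l)=(\Delta(v'),\Delta(v'+\beta))$ for some $v'$.
Subtracting the two coordinates gives $v'=v-2m$, where $m=k-l>0$. The
first coordinate then gives $k=m(m-v)/\beta$, that is,
$v=m-(k/m)\beta$. This contradicts the admissibility of $v$, and proves
the claim.

Substituting $y=x/w$, we see that $\Phi'$ has inner exponent $b$.
\end{proof}

\subsection{Proof of Theorem \ref{internal}}

Let $G_0$ be the part of $G$ with internal weights in $\Delta(u)+\Z$.
It is a linear combination of finitely many continuations of $G$ around
$x=0$. Let $\cM$ be the sum of the corresponding continuations of
$\C[\pi]\Psi_G$. By Proposition \ref{findim} and Section
\ref{continuation}, this space is finite-dimensional and stable under
monodromy in $y$. It contains $\Psi_{G_0}$, which has outer exponent
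$\Delta(u)$ by \eqref{xexp}.

Apply Lemma \ref{step} successively to $v=u+k\beta$, $k=0,1,2,\dots$,
using outer exponents for even $k$ and inner exponents for odd $k$.
Solutions with distinct outer exponents are linearly independent, and
$\Delta(u+k\beta)$ takes infinitely many values for even $k$. So the
process must stop at some $k$.

If $k$ is odd, we obtain
\[
\ep_1u_1+\ep_2u_2-u=k\beta-(2n+1),
\]
which is \eqref{fusion}. If $k$ is even, we obtain
\[
\ep_3u_3+\ep_4u_4-u=(k-\ep_4)\beta-(2n+1).
\]
This is \eqref{fusion} when $k\geq2$. When $k=0$, the function $\psi$
in the proof of Lemma \ref{step} is the leading coefficient of
$\Psi_{G_0}$. Its exponent at infinity is $\rho_4^-$, so we may take
$\ep_4=-1$, and again we obtain \eqref{fusion}. \qed

\section{Examples}

\subsection{The vacuum block}

\begin{corollary}\label{vacuum}
Suppose that $c$ is not exceptional, $\Delta_1=\Delta_2$ and
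$\Delta_3=\Delta_4$. The following are equivalent:
\begin{enumerate}
\item $\Delta_1$ or $\Delta_3$ is degenerate;
\item the vacuum block satisfies a Fuchsian differential equation;
\item the vacuum block converges and has finite determination;
\item the vacuum block occurs in a block sum of finite determination
none of whose internal weights is a negative integer.
\end{enumerate}
\end{corollary}

\begin{proof}
Every $L(\Delta_i)$ is a self-contragredient module over the Virasoro
vertex algebra $L(0)$. So the intertwining operators defining the
vacuum block are defined on the simple external modules, and singular
vectors decouple. By \cite{BPZ}, (1) implies (2). A formal solution at
a regular singular point converges, so (2) implies (3). Clearly (3)
implies (4).

Assume (4), and suppose that $\Delta_3=\Delta_4$ is non-degenerate.
Take $u_1=u_2$ and $u_3=u_4$. We have $\Delta(\beta-1)=0$, and
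$\beta-1$ is admissible because $\beta\notin\Q_{>0}$. By Theorem
\ref{internal},
\[
\pm u_i\pm u_i=2(r\beta-s)
\]
for $i=1$ or $i=3$ and some $r,s\geq1$. The right-hand side is
non-zero, so the two signs agree, and $\Delta(u_i)$ is degenerate.
\end{proof}

For real $c>1$, every positive weight is non-degenerate. So with
positive external weights the vacuum block is never algebraic, and
never satisfies a Fuchsian equation.

\subsection{Finite solutions of the crossing equation}

A finite solution of the crossing equation is an identity
\begin{equation}\label{crossing}
\sum_{j=1}^nG_j(x)\,\bar G_j(\bar x)
=\sum_{k=1}^mH_k(1-x)\,\bar H_k(1-\bar x),\qquad n\geq 1,
\end{equation}
of analytic functions on $0<x,\bar x<1$. Here the $G_j$ are block sums
with external weights $(\Delta_1,\Delta_2,\Delta_3,\Delta_4)$, the
$H_k$ are block sums with external weights
$(\Delta_3,\Delta_2,\Delta_1,\Delta_4)$, and the $\bar G_j$ are
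linearly independent. No positivity is assumed.

\begin{corollary}\label{closure}
Suppose that $c$ is not exceptional and that \eqref{crossing} holds.
Then an external weight is degenerate, or \eqref{neutral} holds.
Suppose in addition that $\Delta_1=\Delta_2$, $\Delta_3=\Delta_4$, and
that some $G_j$ contains the vacuum block and no negative integral
internal weight. Then $\Delta_1$ or $\Delta_3$ is degenerate.
\end{corollary}

\begin{proof}
By the linear independence of the $\bar G_j$, each $G_j$ is a linear
combination of the $H_k(1-x)$. So it has finite determination. Apply
Theorem \ref{external} and Corollary \ref{vacuum}.
\end{proof}

\subsection{A twisted Heisenberg module}\label{twisted}

Finally, let $\beta=1$, so that $c=1$ and $\Delta(u)=u^2/4$. Choose
$\theta_1,\theta_2\in\C$ such that $1,\theta_1,\theta_2$ are linearly
independent over $\Q$. Take the vertex operators of weights
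$\theta_1^2$ and $\theta_2^2$ acting on the $\Z/2\Z$--twisted module of
the rank one Heisenberg algebra (see Chapter 9 of \cite{FLM}). The
lowest weight of this module is $1/16$. With the branch points placed
at $1$ and $\infty$, the two-point function of these operators is
proportional to
\begin{equation}\label{example}
(1-x)^{-\theta_2^2}
\left(\frac{1-\sqrt{1-x}}{1+\sqrt{1-x}}\right)^{2\theta_1\theta_2}.
\end{equation}

The operator product of the two fields lies in the Fock space of lowest
weight $(\theta_1+\theta_2)^2$, which is a simple Verma module. Hence
\eqref{example} is a multiple of a single block, with
\[
(u_1,u_2,u_3,u_4)=\bigl(2\theta_1,\,2\theta_2,\,\tfrac12,\,\tfrac12\bigr).
\]
Its logarithmic derivative lies in $\C(x,\sqrt{1-x})$, so it satisfies
a second order linear equation over $\C(x)$. But no $u_i$ is an
integer, and \eqref{neutral} fails for every choice of signs. Thus the
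assumption on $c$ cannot be omitted from Theorem \ref{external}.

\end{document}
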